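\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\centerline{\Large\bf Quark Distributions of Octet Baryons}
\vspace{4pt}
\centerline{\Large\bf from Broken SU(3) Symmetry}

\vspace{18pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\large\bf Abstract}\end{center}

The SU(3) relations between hyperon and nucleon quark distributions are supplied with error bounds that hold to all orders in the strange quark mass. The size of the error is set by the vector form factor $f_1(0)$ of hyperon beta decay. The nucleon is assumed to be a pure flavor octet on the light front at one scale, as is any nucleon made of three quarks and gluons. The $\Lambda$ and $\Sigma$ need only respect isospin. For states of three quarks and gluons the bounds are both necessary and sufficient, for the strange quark at all $x$ and for all flavors jointly at $x>1/2$. Bounds of the same form persist under leading order evolution, and eventually become pointwise in $x$. With lattice form factors, the valence strange quark helicity of the $\Lambda$ is confined to an interval of width about $0.12$. The exact condition under which positive $u$ and $d$ polarization in the $\Lambda$ at large $x$ survives the breaking is found, while the limit $u^\Lambda/s^\Lambda\to1/4$ is shown to be unprotected. Extensions to a nucleon with an arbitrary sea are also given.

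\vspace{10pt}
\centerline{PACS numbers: 14.20.Jn, 11.30.Hv, 13.30.Ce, 13.88.+e}

\newpage

\section{Introduction}

The momentum, flavor and helicity carried by quarks have been mapped in detail for only one baryon, the nucleon. The hyperons are bound by the same forces, so their quark distributions would be an independent test of what has been learned from it. They are also needed for processes with hyperon beams, and they guide the interpretation of $\Lambda$ polarization in quark fragmentation \cite{BJ}. Since there are no hyperon targets, these distributions have to be inferred largely from theory.

Ma, Schmidt, Soffer and Yang \cite{MSSY} obtained them from nucleon parametrizations by exact SU(3) symmetry. They predicted positively polarized $u$ and $d$ quarks in the $\Lambda$ at large $x$, and $u^\Lambda/s^\Lambda\to1/4$ as $x\to1$, and they left the effect of symmetry breaking open. This effect has been calculated in the bag model \cite{BT}, with light-front Hamiltonians \cite{BLFQ}, and recently with continuum Schwinger function methods \cite{Yu}. Low moments have been computed on the lattice \cite{Goc,Hor} and described by truncated expansions in the quark masses \cite{STY,Bic}. These works give estimates within a model, or for a few moments. We know of no earlier bound on the error of the SU(3) relations as functions of $x$.

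In this paper we derive such bounds and determine when they are optimal. They rest on the fact that the distributions of Ref.~\cite{MSSY} belong to definite light-front states even when SU(3) is broken, and that the overlap of these states with the physical $\Lambda$ and $\Sigma$ is a beta decay form factor. The ingredients have a long history. The form factor $f_1(0)$ departs from its SU(3) value only at second order \cite{AG}, and it is reduced when exotic states can be neglected \cite{QB}. It has been treated as a wave function overlap in Refs.~\cite{LR,Sch}, and in the presence of a flavor asymmetric sea in Ref.~\cite{KL}. The overlap of two states is known to limit how much any measurement can distinguish them \cite{Woo,FC}, and the same Schwarz inequality gives the positivity bounds on off-forward distributions \cite{PST}. What is new here is the resulting constraint on hyperon quark distributions, its converse, and their consequences.

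In Section 2 we derive the basic inequality and prove its converse. Section 3 applies it to the strange quark and to the light quarks of the $\Lambda$ at large $x$. In Section 4 we extend it to higher scales and to a general nucleon sea. Section 5 contains a discussion and summary.

\section{Quark Distributions with SU(3) Breaking}

We describe the baryons at a scale $\mu_0$ by normalized light-front Fock states without zero modes \cite{BPP}. All have the same $P^+$, zero transverse momentum and helicity $+1/2$, and isospin is exact. The number density of partons of type $\alpha$ is $q_\alpha(x)$, where $\alpha$ labels the species and the helicity $h=\pm$, so that $q_\pm=(q\pm\Delta q)/2$. The letters $u,d,s$ without a baryon label refer to the proton. The light-front flavor charges are
\begin{equation}
E_{ij}=\sum_h\int_0^1dx\,\left(b_i^\dagger b_j-c_j^\dagger c_i\right),
\label{E}
\end{equation}
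where $b$ and $c$ annihilate quarks and antiquarks, and sums over color and transverse momentum are understood. They generate U(3) exactly for any quark masses, although they do not all commute with the Hamiltonian.

Exact symmetry would place all eight physical baryons in one octet of these charges. Until Section 4.2 we assume instead that
\begin{center}
(A)\quad{\it the nucleon state at the scale $\mu_0$ is a pure octet.}
\end{center}
Some results concern the special case in which all baryons consist of three quarks and any number of gluons. We call these {\it valence states}. They satisfy (A) automatically, since in $3\otimes3\otimes3=1\oplus8\oplus8\oplus10$ only the octets contain a nonstrange isodoublet.

By acting on the nucleon with the charges we complete it to an octet of states $|\tilde B\rangle$. The strange members are not mass eigenstates, but their distributions $\tilde q$ follow from the Wigner--Eckart theorem. If a member is represented by a normalized traceless matrix $B$, its density of flavor $i$ is a linear combination of $(BB^\dagger)_{ii}$, $(B^\dagger B)_{ii}$ and $1$. The proton, $B_{13}=1$, fixes the coefficients:
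\begin{equation}
\tilde q^{\,B}_i=(u-d)\,(BB^\dagger)_{ii}+(s-d)\,(B^\dagger B)_{ii}+d .
\end{equation}
These standard relations are listed in Table 1. They hold for each helicity, and for antiquarks with bars added, while the gluon density is common to all members. For $s=\bar s$ they give the valence relations of Ref.~\cite{MSSY}. They also fix the sea of $\tilde\Lambda$, which was modeled there.

\vspace{0.4cm}
\centerline{Table 1~~The quark distributions of the SU(3) partners of the nucleon}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
State & $\tilde u$ & $\tilde d$ & $\tilde s$\\ \hline
$\tilde\Lambda$ & $(u+4d+s)/6$ & $(u+4d+s)/6$ & $(2u-d+2s)/3$\\ \hline
$\tilde\Sigma^+$ & $u$ & $s$ & $d$\\ \hline
$\tilde\Sigma^0$ & $(u+s)/2$ & $(u+s)/2$ & $d$\\ \hline
$\tilde\Sigma^-$ & $s$ & $u$ & $d$\\ \hline
$\tilde\Xi^0$ & $d$ & $s$ & $u$\\ \hline
$\tilde\Xi^-$ & $s$ & $d$ & $u$\\ \hline
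\end{tabular}
\end{center}

We now compare $|\tilde Y\rangle$ with the physical hyperon $|Y\rangle$. With a suitable choice of phases,
\begin{equation}
E_{su}|p\rangle=\sqrt{\tfrac32}\,|\tilde\Lambda\rangle+\sqrt{\tfrac12}\,|\tilde\Sigma^0\rangle,
\qquad E_{sd}|p\rangle=|\tilde\Sigma^+\rangle .
\label{lad}
\end{equation}
Between our states the momentum transfer has $q^+=q_\perp=0$, so $q^2=0$ whatever the baryon masses. The terms $\sigma^{+\nu}q_\nu$ and $q^+$ in the plus component of the current vanish. The matrix element of a charge between physical baryons is therefore $f_1(0)$. Projecting Eq.~(\ref{lad}) on $\Lambda$ and $\Sigma^+$ and using isospin, we obtain
\begin{equation}
\langle Y|\tilde Y\rangle=f_Y\equiv\cos\theta_Y,\qquad
f_\Lambda=\sqrt{\tfrac23}\,\bigl|f_1^{\Lambda p}(0)\bigr|,\qquad
f_\Sigma=\bigl|f_1^{\Sigma^-n}(0)\bigr| ,
\label{ov}
\end{equation}
where the phase of $|Y\rangle$ has been chosen to make the overlap positive. No expansion in $m_s$ has been made. Lattice QCD gives $f_\Lambda=0.967(5)$ \cite{BK} and $f_\Sigma=0.957(6)$ \cite{Sas}, that is, $\theta_\Lambda\simeq0.26$ and $\theta_\Sigma\simeq0.29$. We usually drop the label $Y$.

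The $\Xi$ is reached in two steps. For valence states $\Lambda$ lies in $1\oplus8$ and $\Xi$ in $8\oplus10$, so the charges connect only their octet parts. Let $n$, $\ell$ and $\xi$ be the wave functions multiplying the octet basis vectors in $N$, $\Lambda$ and $\Xi$. Then $\langle\ell|n\rangle=\cos\theta_\Lambda$, $\langle\xi|n\rangle=\langle\Xi|\tilde\Xi\rangle$, and $|\langle\ell|\xi\rangle|=\sqrt{2/3}\,|f_1^{\Xi^-\Lambda}(0)|\equiv\cos\theta_{\Xi\Lambda}$. Complete $\ell$ and $\xi$ to unit vectors along two new orthogonal directions. The triangle inequality for angles then gives
\begin{equation}
|\langle\Xi|\tilde\Xi\rangle|\ge\cos(\theta_\Lambda+\theta_{\Xi\Lambda}).
\end{equation}
If the right side is positive, it can be used as $f$ for the $\Xi$ in Eqs.~(\ref{main})--(\ref{hel}) below.

To turn the overlap into a constraint on distributions, call weights $w_\alpha(x)\ge0$ {\it admissible} if their sum over the partons of any Fock configuration that occurs is at most one. Put $W=\sum_\alpha\int dx\,w_\alpha q^Y_\alpha$, and define $\tilde W$ likewise with $\tilde q$. Let $\Psi(C)$ and $\tilde\Psi(C)$ be the wave functions of $Y$ and $\tilde Y$ in the configuration $C$, and let $n_\alpha(x;C)$ be its parton density. We have
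\begin{equation}
1=\sum_\alpha\int dx\,w_\alpha(x)\,n_\alpha(x;C)+R(C),\qquad R(C)\ge0 .
\end{equation}
Insert this in $f\le\int dC\,|\Psi||\tilde\Psi|$. The Schwarz inequality gives $\int dC\,|\Psi||\tilde\Psi|\,n_\alpha\le(q^Y_\alpha\tilde q_\alpha)^{1/2}$, and similarly for $R$. We arrive at our main result,
\begin{equation}
\sum_\alpha\int_0^1dx\,w_\alpha(x)\sqrt{q^Y_\alpha(x)\,\tilde q_\alpha(x)}
+\sqrt{(1-W)(1-\tilde W)}\;\ge\;f .
\label{main}
\end{equation}
It contains only the hyperon distributions, the nucleon distributions and the form factor.

Three choices of weights are useful. Momentum conservation makes $w_\alpha=x$ admissible, with $W=\tilde W=1$, so that
\begin{equation}
\sum_\alpha\int_0^1dx\,x\left(\sqrt{q^Y_\alpha}-\sqrt{\tilde q_\alpha}\right)^2\le2(1-f),
\label{mom}
\end{equation}
where the sum includes antiquarks and gluons. At $f=1$ this returns the exact SU(3) relations. For valence states with $n_q$ quarks of flavor $q$, the weight $1/n_q$ on that flavor gives
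\begin{equation}
\sum_h\int_0^1dx\left(\sqrt{q^Y_h}-\sqrt{\tilde q_h}\right)^2\le2n_q(1-f).
\label{hel}
\end{equation}
Finally, at most one parton can have $x>1/2$. The {\it leading quark weight}, equal to one for quarks with $x>1/2$ and zero otherwise, is therefore admissible.

For valence states of $\Lambda$ and $\Sigma$, Eq.~(\ref{main}) with this last weight has a converse. Here and in the other converse statements we take the valence distributions $\tilde q$ to be positive almost everywhere. {\it Any nonnegative valence quark distributions on $x>1/2$ that respect isospin, have $W\le1$ and obey Eq.~(\ref{main}) belong to a valence state with the quantum numbers of $Y$ and the prescribed $f$.} To see this, set
\begin{equation}
\Psi(C)=\epsilon(C)\,M(C)\,\tilde\Psi(C).
\label{con}
\end{equation}
Here $M=[q^Y_\alpha(x)/\tilde q_\alpha(x)]^{1/2}$ if $C$ contains a quark of type $\alpha$ with $x>1/2$, and $M=[(1-W)/(1-\tilde W)]^{1/2}$ otherwise. The sign is $\epsilon={\rm sign}(t-x_{\max})$, with $x_{\max}$ the largest momentum fraction in $C$. The factor $\epsilon M$ is symmetric in the partons and does not distinguish $u$ from $d$, so it preserves statistics, color, isospin and $J_z$. The state is normalized and has the prescribed distributions for every $t$. Its overlap with $\tilde\Psi$ is continuous in $t$. It equals the left side of Eq.~(\ref{main}) at $t=1$ and minus that value at $t=0$, so it equals $f$ for some $t$.

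Thus no stronger statement about $x>1/2$ follows from the nucleon wave function, the form factor and these kinematic symmetries. We do not claim that the state (\ref{con}) is an eigenstate of the QCD Hamiltonian.

\section{Flavor and Spin Structure of the Hyperons}

In this section we take valence states at the scale $\mu_0$, with $Y=\Lambda$ or $\Sigma$ and $0<f<1$.

\subsection{Helicity of the Strange Quark}

The axial form factor gives further information. Let $\sigma_s$ be twice the helicity of the strange quark. The nucleon has no strange quark, so the axial partner of $E_{su}$ acts on it as $\sigma_sE_{su}$, and likewise for $E_{sd}$. The matrix element of this axial charge is $g_1(0)$, by the kinematics used above. Since $\sigma_s$ is an isoscalar, Eq.~(\ref{lad}) gives
\begin{equation}
\langle Y|\sigma_s|\tilde Y\rangle=g\equiv f\,\frac{g_1(0)}{f_1(0)},
\end{equation}
in the convention where $g_1/f_1>0$ for the neutron. The projectors $(1\pm\sigma_s)/2$ have matrix elements $(f\pm g)/2$, and the Schwarz inequality at each $x$ yields
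\begin{equation}
\int_0^1dx\,\sqrt{s^Y_\pm(x)\,\tilde s_\pm(x)}\;\ge\;\frac{|f\pm g|}{2}.
\label{pm}
\end{equation}
{\it These two inequalities characterize the allowed strange quark distributions completely.} Indeed, take any $s^Y_\pm\ge0$ of total integral one that obey them. Use Eq.~(\ref{con}) with $M=(s^Y_h/\tilde s_h)^{1/2}$ and $\epsilon={\rm sign}(t_h-x)$, both evaluated at the strange quark. The two parameters $t_\pm$ can then be adjusted separately to give the overlaps $(f\pm g)/2$. If only $f$ is prescribed, a single parameter $t$ shows that Eq.~(\ref{hel}) for $q=s$ is sufficient.

Let $\Delta S$ and $\Delta\tilde S$ be the first moments of $\Delta s^Y$ and $\Delta\tilde s$. The square of the left side of Eq.~(\ref{pm}) is at most $(1\pm\Delta S)(1\pm\Delta\tilde S)/4$, with equality for $s^Y_\pm\propto\tilde s_\pm$. Hence the optimal range is
\begin{equation}
\frac{(f+g)^2}{1+\Delta\tilde S}-1\;\le\;\Delta S\;\le\;1-\frac{(f-g)^2}{1-\Delta\tilde S}.
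\label{win}
\end{equation}
Its width is $2[1-f^2-(g-f\Delta\tilde S)^2/(1-\Delta\tilde S^2)]$, which is of second order in the breaking. The first order correction to $\Delta S$ is thus fixed by beta decay.

For the $\Lambda$, Table 1 gives $\Delta\tilde S=g_A/2+\Delta_v/6$, where $\Delta_v$ is the first moment of $\Delta u_v+\Delta d_v$ in the proton. We use $g_A=1.275$ and the lattice values $f_1(0)=1.1849(57)$, $g_1(0)=0.8178(55)$ \cite{BK}, so that $f+g=1.635$ and $f-g=0.300$. Table 2 shows the result for a range of $\Delta_v$ around the measured value of about $0.4$ \cite{COM}. The quoted lattice errors move the limits by up to about $0.02$. The upper limit falls below the SU(3) value when $f-g>1-\Delta\tilde S$, which happens for $\Delta_v$ above about $0.4$. The quenched lattice result $0.68(4)$ \cite{Goc} is compatible with these intervals.

\vspace{0.4cm}
\centerline{Table 2~~The valence strange quark helicity of the $\Lambda$}
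\begin{center}
\begin{tabular}{|c|c|c|}\hline
$\Delta_v$ & Exact SU(3) & Eq.~(\ref{win})\\ \hline
0.30 & 0.69 & $0.58\le\Delta S\le0.71$\\ \hline
0.45 & 0.71 & $0.56\le\Delta S\le0.69$\\ \hline
0.60 & 0.74 & $0.54\le\Delta S\le0.66$\\ \hline
\end{tabular}
\end{center}

\subsection{Momentum of the Strange Quark}

The strange quark is expected to carry more momentum than SU(3) assigns to it, as is seen on the lattice \cite{Hor}. To bound the shift we use a variational argument of the kind known for transition probabilities \cite{Alb}. For $\lambda>1$ define
\begin{equation}
I(\lambda)=\int_0^1dx\,\frac{\tilde s(x)}{\lambda-x},\qquad
s_\lambda(x)=\frac{f^2}{I(\lambda)^2}\,\frac{\tilde s(x)}{(\lambda-x)^2}.
\label{shape}
\end{equation}
Equation (\ref{hel}) implies $\int dx\,(s^Y\tilde s)^{1/2}\ge f$. Expanding the square, we then find
\begin{equation}
\int_0^1dx\,(\lambda-x)\left(\sqrt{s^Y}-\sqrt{s_\lambda}\right)^2
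\le\lambda-\frac{f^2}{I(\lambda)}-\langle x\rangle_s^Y .
\label{stab}
\end{equation}
The left side is nonnegative, so
\begin{equation}
\langle x\rangle_s^Y\le\inf_{\lambda>1}\left[\lambda-\frac{f^2}{I(\lambda)}\right].
\label{xs}
\end{equation}
Replacing $\lambda-x$ by $x-\lambda$, with $\lambda<0$, gives a lower bound in the same way.

The bound (\ref{xs}) is optimal for given $f$. We have $\int dx\,(s_\lambda\tilde s)^{1/2}=f$, and the integral of $s_\lambda$ tends to $f^2<1$ as $\lambda\to\infty$. If this integral reaches one at some $\lambda$, then $s^Y=s_\lambda$ is allowed by Section 3.1 and gives equality. Otherwise equality is approached by letting $\lambda\to1$ and placing the missing probability near $x=1$.

Equation (\ref{stab}) says more than Eq.~(\ref{xs}). If a lattice value of $\langle x\rangle_s^Y$ comes close to the bound, then the whole function $s^Y(x)$ must be close to $s_\lambda(x)$. One moment then corrects the shape of the SU(3) prediction, with an error given by the right side of Eq.~(\ref{stab}).

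\subsection{Light Quarks of the $\Lambda$ at Large $x$}

Polarizations and flavor ratios are ratios of two weighted integrals. Take weights $w^{(1)},w^{(2)}\ge0$ with admissible sum. Write their integrals against $q^Y$ as $r\cos^2\phi$ and $r\sin^2\phi$, and those against $\tilde q$ as $p\cos^2\tilde\phi$ and $p\sin^2\tilde\phi$, with both angles in $[0,\pi/2]$. Applying the Schwarz inequality twice to Eq.~(\ref{main}) gives
\begin{equation}
f\le\sqrt{pr}\,\cos(\phi-\tilde\phi)+\sqrt{(1-p)(1-r)}\le\sqrt{1-p\sin^2(\phi-\tilde\phi)} .
\end{equation}
Therefore
\begin{equation}
p\,\sin^2(\phi-\tilde\phi)\le\sin^2\theta .
\label{rat}
\end{equation}
Suppose that the weights are indicators of two disjoint, isospin symmetric sets of quark states with $x>1/2$. Then Eq.~(\ref{rat}) is optimal. The first Schwarz inequality is saturated when $q^Y/\tilde q$ is constant on each set and equals $(1-r)/(1-p)$ elsewhere. The second is saturated by a choice of $r$, and Eq.~(\ref{con}) supplies the state. In particular, a ratio is constrained only in a region whose probability $p$ exceeds $\sin^2\theta$, which is $0.064$ for the $\Lambda$.

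Consider now the light quarks of the $\Lambda$ with $x>x_0\ge1/2$. By Table 1 the SU(3) probabilities of the two helicities are
\begin{equation}
p_\pm=\frac13\int_{x_0}^1dx\,\left[u_\pm(x)+4d_\pm(x)\right].
\end{equation}
The polarization is $\cos2\phi$, and $\sqrt p\,\sin(\pi/4-\tilde\phi)=(\sqrt{p_+}-\sqrt{p_-})/\sqrt2$. Equation (\ref{rat}) and its optimality then show that {\it $\int_{x_0}^1dx\,\Delta u^\Lambda$ is positive in every allowed state if and only if}
\begin{equation}
\sqrt{p_+}-\sqrt{p_-}>\sqrt2\,\sin\theta_\Lambda\simeq0.36 .
\label{sign}
\end{equation}
This replaces the condition $p_+>p_-$ of exact symmetry, and it is demanding. It requires $p_+>2\sin^2\theta_\Lambda\simeq0.13$. Since $p\le1$, it also requires the SU(3) polarization in this region to exceed $\sin2\theta_\Lambda\simeq0.49$.

The limit $x\to1$ is not protected for any $f<1$. Keep $q^\Lambda=\tilde q$ for $1/2<x<1-\delta$. For $x>1-\delta$ take $q^\Lambda_\alpha=c_\alpha(1-x)^n$, with any isospin symmetric $c_\alpha\ge0$ scaled to leave the total probability $p_\delta$ of this interval unchanged. The left side of Eq.~(\ref{main}) is at least $1-p_\delta$, which exceeds $f$ for small $\delta$. By the converse these distributions are allowed, and $u^\Lambda/s^\Lambda$ and $\Delta u^\Lambda/u^\Lambda$ take arbitrary limiting values. Leading order valence evolution does not alter these values, since it has one kernel for all flavors and helicities and draws only on larger $x$. The limits $0$, $1/4$ and $1/2$ for $u^\Lambda/s^\Lambda$ compared in Ref.~\cite{MSSY} are therefore all compatible with the same nucleon and the same $f_\Lambda$.

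\section{Scale Dependence and Sea Quarks}

\subsection{Evolution to Higher Scales}

We use massless leading order evolution from $\mu_0$ to $Q>\mu_0$. It commutes with the relations of Table 1, which act only on flavor and leave the singlet unchanged. Thus $\tilde q(x,Q)$ is given by Table 1 with the nucleon distributions at $Q$. This evolution is a Markov process for each helicity \cite{CQ,BLT}, a fact also used in recent geometric studies of proton distributions \cite{KC,BP}. Explicitly,
\begin{equation}
xq_\alpha(x,Q)=\sum_\beta\int dy\,T_{\alpha\beta}(x,y)\,yq_\beta(y,\mu_0),
\end{equation}
with $T_{\alpha\beta}\ge0$ and $\sum_\alpha\int dx\,T_{\alpha\beta}=1$. The Schwarz inequality gives
\begin{equation}
x\sqrt{q^Y_\alpha\tilde q_\alpha}\,\Big|_{Q}\ge\sum_\beta\int dy\,T_{\alpha\beta}(x,y)\,y\sqrt{q^Y_\beta\tilde q_\beta}\,\Big|_{\mu_0}.
\end{equation}
Summing over $\alpha$ and integrating, we see that Eq.~(\ref{mom}) holds at every higher scale. So does Eq.~(\ref{rat}) for weights with $w^{(1)}+w^{(2)}\le x$, since it follows from Eq.~(\ref{mom}) by the Schwarz inequality. For valence states the same argument applies to the kernel for $q_v=q-\bar q$, which conserves number and helicity. Equations (\ref{hel}), (\ref{pm}) and (\ref{win}) therefore hold for the valence distributions at every $Q$.

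Evolution also turns these integral bounds into pointwise ones. Writing the splitting function $C_F[(1+z^2)/(1-z)]_+$ in the variable $t=-\ln z$, we have
\begin{equation}
xq_{v,h}(x,Q)=\int_x^1dy\,\rho\bigl(\ln(y/x)\bigr)\,q_h(y,\mu_0),
\label{conv}
\end{equation}
where the probability density $\rho$ on $t\ge0$ is determined by
\begin{equation}
\int_0^\infty dt\,e^{-Nt}\rho(t)=\exp\left[-a\int_0^\infty dt\,(1-e^{-Nt})\,k(t)\right],
\quad k(t)=\frac{e^{-3t/2}\cosh t}{2\sinh(t/2)} .
\end{equation}
Here $a=(4C_F/\beta_0)\ln[\alpha_s(\mu_0)/\alpha_s(Q)]$ and $\beta_0=11-2n_f/3$. The valence momentum falls by the factor $e^{-2a/3}$.

Since $2\sinh(t/2)\le t\cosh t$, we have $k(t)\ge e^{-3t/2}/t$. This part of $k$ alone gives $(1+2N/3)^{-a}$, the transform of
\begin{equation}
\gamma_a(t)=\frac{(3/2)^a}{\Gamma(a)}\,t^{a-1}e^{-3t/2}.
\end{equation}
The rest of $k$ is nonnegative and integrable, so it contributes the transform of a probability measure on $t\ge0$, as one sees by expanding the exponential. Hence $\rho$ is an average of translates of $\gamma_a$ toward larger $t$. For $a\ge1$ the function $\gamma_a$ has its maximum at $t=2(a-1)/3$, and the kernel in Eq.~(\ref{conv}) is bounded by
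\begin{equation}
K(x)=\gamma_a\Bigl(\min\bigl\{\ln(1/x),\,\tfrac23(a-1)\bigr\}\Bigr).
\end{equation}
The square root of Eq.~(\ref{conv}) is a weighted $L^2$ norm of $\sqrt{q_h}$. The triangle inequality for this norm, together with Eq.~(\ref{hel}), gives for every $x$
\begin{equation}
\sum_h\left(\sqrt{xq^Y_{v,h}(x,Q)}-\sqrt{x\tilde q_{v,h}(x,Q)}\right)^2\le2n_q(1-f)\,K(x).
\label{pt}
\end{equation}
The condition $a\ge1$ is met once the valence quarks have lost about half their momentum. For $a=3/2$, when they keep $37\%$ of it, $K\le0.73$. Then $\sqrt{xq_v^\Lambda}$ differs from its SU(3) value by at most $0.22$ for each flavor. This band is wide, and we do not claim that it is optimal.

\subsection{Nucleon with an Arbitrary Sea}

We now drop assumption (A). The numbers $f_Y$ are still defined by the form factors in Eq.~(\ref{ov}), but they are no longer overlaps.

For the strange quark one can work directly with Eq.~(\ref{E}). The state $b_s|\Lambda\rangle$ is an isoscalar, so it overlaps only with the isoscalar part of $b_u|p\rangle$. The state $b_d|p\rangle$ is a pure isovector, with squared norm $d$. By isospin the isovector part of $b_u|p\rangle$ has squared norm $d/2$, and its isoscalar part has $u-d/2\ge0$, which is Nachtmann's inequality \cite{Nac}. The Schwarz inequality for the quark and antiquark terms of the charge then gives
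\begin{align}
f_\Lambda&\le\sum_h\int_0^1dx\left[\sqrt{\tfrac13\,s_h^\Lambda\,(2u_h-d_h)}+\sqrt{\tfrac23\,\bar u_h^\Lambda\,\bar s_h}\right],\nonumber\\
f_\Sigma&\le\sum_h\int_0^1dx\left[\sqrt{s_h^{\Sigma}\,d_h}+\sqrt{\bar d_h^{\,\Sigma^+}\,\bar s_h}\right].
\label{sea}
\end{align}
These hold for any Fock content, and are informative when the sea multiplicities are small. If the nucleon has no strange sea at $\mu_0$, as in the input of Ref.~\cite{GRV}, both reduce to $\sum_h\int dx\,(s^Y_h\tilde s_h)^{1/2}\ge f_Y$, whatever the light sea may be.

A bound for all quark flavors needs one more number, which refers to the nucleon alone. Let $C_2$ be the quadratic Casimir operator and $\kappa=\langle p|C_2|p\rangle-3$. Put $k_u=\|E_{us}|p\rangle\|^2$ and $k_d=\|E_{ds}|p\rangle\|^2$. The commutation relations give $\|E_{su}|p\rangle\|^2=2+k_u$ and $\|E_{sd}|p\rangle\|^2=1+k_d$. Isospin and hypercharge contribute $3/2$ to $C_2$, and the other generators contribute half the sum of these four squared norms. Hence $\kappa=k_u+k_d$.

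Let $\cos\chi$ be the norm of the octet part of the proton. Every other representation that can occur has $C_2\ge6$, so $\sin^2\chi\le\kappa/3$. We take $\kappa<3$, and build the states $|\tilde Y\rangle$ from the normalized octet part $|p_8\rangle$. With $P_0$ the isoscalar projector, define
\begin{equation}
|Z_\Sigma\rangle=E_{sd}|p\rangle,\qquad|Z_\Lambda\rangle=\sqrt{\tfrac23}\,P_0E_{su}|p\rangle .
\end{equation}
The isovector part of $E_{su}|p\rangle$ has half the squared norm of $Z_\Sigma$. The squared norms of $Z_\Sigma$ and $Z_\Lambda$ are thus $1+k_d$ and $1+(2k_u-k_d)/3$, and neither exceeds $1+\kappa$. Moreover $|\langle Y|Z_Y\rangle|=f_Y$, and $\langle\tilde Y|Z_Y\rangle=\cos\chi$ because the charges do not mix representations. These relations bound the angles from $Y$ to $Z_Y$ and from $Z_Y$ to $\tilde Y$.

It remains to evaluate Table 1 with $p$ in place of $p_8$. Take admissible weights that are independent of quark flavor and vanish for antiquarks. On states with $I=I_3=1/2$ each quark entry of the table is a nonnegative Hermitian form, because $2u-d\ge0$. Each row adds up to $u+d+s$, so $1-\tilde W$ is also a nonnegative form. The Schwarz inequality for these forms, applied to $\langle p_8|p\rangle=\cos\chi$, shows that the unit vectors $(\sqrt{w_\alpha\tilde q_\alpha},\sqrt{1-\tilde W})$ built from $p$ and from $p_8$ make an angle of at most $\chi$. The left side of Eq.~(\ref{main}) is a scalar product of two such unit vectors, so the triangle inequality applies once more. For these weights Eq.~(\ref{main}) therefore holds, with the physical nucleon distributions in Table 1, when $f$ is replaced by $\cos\theta'$, where
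\begin{equation}
\theta'=\arccos\frac{f}{\sqrt{1+\kappa}}+\arccos\sqrt{\frac{1-\kappa/3}{1+\kappa}}+\arcsin\sqrt{\frac{\kappa}{3}}
\label{kap}
\end{equation}
and we require $\theta'\le\pi/2$. At $\kappa=0$ we recover $\theta'=\theta$.

\section{Discussions and Summary}

We have replaced the SU(3) equalities of Ref.~\cite{MSSY} by inequalities that remain valid at the physical strange quark mass. They follow from Eq.~(\ref{main}), in which the breaking enters only through $f_1(0)$. For valence states of $\Lambda$ and $\Sigma$ they describe exactly the allowed strange quark distributions, and the allowed distributions of all flavors at $x>1/2$. They give the optimal bounds (\ref{win}) and (\ref{xs}) on the helicity and momentum of the strange quark, the criterion (\ref{sign}) for positive light quark polarization, and the pointwise band (\ref{pt}).

The results also separate the robust predictions of SU(3) from the fragile ones. A large positive strange quark polarization in the $\Lambda$ is robust, whereas ratios at $x\to1$ depend on dynamics that approximate symmetry does not control. If fragmentation functions are modeled by $D(z)\propto zq(z)$, as in Ref.~\cite{MSSY}, Eq.~(\ref{rat}) bounds the symmetry breaking in hyperon polarizations integrated over a range of $z$. It does not bound the error of that ansatz.

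The bounds are conditional on the Fock space description at $\mu_0$, and their evolution has been established at leading order only. Assumption (A) is weaker than exact symmetry, but it is an idealization, since a pion cloud that dominates over the kaon cloud violates it. The numerical values quoted above apply to valence states. Equations (\ref{sea}) and (\ref{kap}) dispense with (A), but $\kappa$ has not been determined, and Eq.~(\ref{kap}) is useful only if it is small. Within any light-front model that satisfies (A), on the other hand, the bounds are exact conditions linking its quark distributions to its beta decay form factors. Lattice calculations of $f_1(0)$, $g_1(0)$ and the low moments on common ensembles could test them. A violation would show that the assumed Fock structure fails, and a near saturation of Eq.~(\ref{xs}) would determine the shape of the strange quark distribution through Eq.~(\ref{shape}).

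\end{document}
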